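# Quantum Spectral Clustering in Sublinear Time through a Repeated Unbiased Filter

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the quantum complexity of spectral clustering for an $N\times L$ data matrix $X$ whose entries can be queried. Let $V$ hold the $k$ leading eigenvectors of $XX^T$. For constant eigengap and accuracy, our algorithm labels all $N$ objects in time $\tilde O(N\sqrt L)$, however large $k$ is, and it never computes $V$. If $X$ has stable rank $\rho$, the time falls to $\tilde O(\sqrt{\rho NL}+N\sqrt\rho)$. The best earlier quantum bound for general $N\times N$ matrices was $kN^{3/2+o(1)}$. We prove that $N\sqrt L$ is optimal for every $2\le k\le\min(N,L)/16$, that the stable-rank bound is optimal in the worst case over $k$, and that classical algorithms need $\Omega(NL)$ queries.

**Index Terms:** Spectral Clustering, Quantum Algorithms, Query Complexity.

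## I. Introduction

Several quantum algorithms for spectral clustering have appeared in the last decade. Daskin [1] combines a biased phase estimation with amplitude amplification to evaluate $\langle y|VV^T|y\rangle$ for a trial cluster $y$. With $m$ phase qubits, each trial costs $O(2^mLN)$ gates, and the number of trials needed for a good clustering is not bounded. Kerenidis and Landman [2] give an algorithm that is polynomial in $k$ and assumes that the input vectors can be loaded as amplitudes. Apers and de Wolf [3] cluster dense graphs with nonnegative weights in time $\tilde O(N^{3/2}+N\,\mathrm{poly}(k))$. For general Hermitian matrices with a constant gap, Chen, Gilyén and de Wolf [4] find the leading eigenspace in time $kN^{3/2+o(1)}$. Song, Woodruff and Zhang [5] find a Frobenius-norm rank-$k$ approximation in time $\tilde O(N\sqrt{kL})$.

Clustering needs only the distances between the rows of $V$. Classically, these can be obtained by filtering a few random vectors, as shown by Ramasamy and Madhow [6], Tremblay et al. [7] and Macgregor [8]. We take that idea from them. From [4], which builds on Hardt and Price [9], we take the idea of iterating with noisy quantum matrix–vector products.

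The obstacle to combining the two is that only a fraction $k/N$ of a random vector's squared norm lies in the leading eigenspace, while a cheap quantum product has constant relative error. We show that the errors can be made unbiased and bounded in every direction at once. Repeating the filter then removes the noise and keeps the signal. The contributions are the following:

- We compute a classical sketch that gives the spectral score of all partitions simultaneously. Its cost does not depend on $k$ and decreases with the stable rank (Theorem 1).
- We prove quantum and classical lower bounds for the clustering task itself (Theorem 2). The closest earlier bound is $\tilde\Omega(N^{3/2})$ for the top eigenvector of a square matrix [4].

The next two subsections fix the objective and the model. Section II describes the algorithm. Section III analyzes its complexity, extracts the clusters and proves the lower bounds.

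### A. The k-means Objective

A partition of the $N$ objects is represented by a matrix $Y$ whose columns are the normalized indicator vectors of its parts. For a matrix $M$ with rows $m_i$, the $k$-means cost is

$$\mathrm{cost}_M(Y)=\|(I-YY^T)M\|_F^2=\sum_{\text{parts }C}\frac1{|C|}\sum_{\{i,j\}\subseteq C}\|m_i-m_j\|^2. \tag{1}$$

The first form shows that $\sqrt{\mathrm{cost}_M(Y)}$ is 1-Lipschitz in $M$ for the Frobenius norm. The second shows that the cost depends only on the distances between rows.

### B. Spectral Clustering and the Input Model

Let $X\in\mathbb R^{N\times L}$ have operator norm $\|X\|\le1$. Let $H=XX^T$ have eigenvalues $\lambda_1\ge\lambda_2\ge\cdots$. We are given $\theta$ and $\gamma>0$ with

$$\lambda_{k+1}\le\theta,\qquad \lambda_k\ge\theta+\gamma.$$

Section III-A removes the need to know $\theta$. We are also given $\rho$ with $\max(1,\operatorname{tr}H)\le\rho\le\min(N,L)$. The largest value is always allowed, and $\operatorname{tr}H$ is the stable rank of $X$ when $\|X\|=1$.

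Let $V$ hold the first $k$ eigenvectors, and put $P=VV^T$. As in [1], the goal is to maximize $\operatorname{tr}(Y^TPY)$ over partitions with at most $k$ parts. Equivalently, we minimize

$$\mathrm{cost}_V(Y)=k-\operatorname{tr}(Y^TPY)\ \ge\ \tfrac12\|YY^T-P\|_F^2. \tag{2}$$

The inequality follows by expanding the norm and using $\operatorname{tr}(YY^T)\le k$. The algorithm of [1] keeps all nonzero eigenvalues, which is the case $k=\operatorname{rank}X$, $\theta=0$, $\rho=k$.

We use the model of [4]. Entries of $X$ can be queried in superposition, and classical memory can be read in superposition (QRAM). Time counts queries, gates and memory operations. The notation $\tilde O$ hides polylogarithmic factors in $N,L,1/\gamma,1/\varepsilon$.

Numbers have polylogarithmically many bits. As is customary, we do not track rounding, which the recurrences below amplify by at most a polynomial factor.

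## II. Quantum Spectral Clustering

**Theorem 1.** *Let $0<\varepsilon<1$, $d=\Theta(\varepsilon^{-2}\log N)$ and $s=\min\{L,\Theta(\rho\gamma^{-2}\varepsilon^{-2}\log N)\}$. With probability at least $0.7$, a quantum algorithm outputs $Z\in\mathbb R^{N\times d}$ such that every partition $Y$ satisfies*

$$\Big|\sqrt{\mathrm{cost}_Z(Y)}-\sqrt{\mathrm{cost}_V(Y)}\Big|\le\varepsilon\sqrt k. \tag{3}$$

*Its running time is*

$$\tilde O\left(\sqrt{sNL}+\frac{N\sqrt s+s\sqrt N}{\gamma^{3/2}\varepsilon^3}\right). \tag{4}$$

*For constant $\gamma$ and $\varepsilon$, this is $\tilde O(\sqrt{\rho NL}+N\sqrt\rho)$, which is at most $\tilde O(N\sqrt L)$.*

We build the algorithm in four steps. Throughout, $\delta\le1/4$ is an accuracy parameter that will be set to $\varepsilon/30$.

### A. Unbiased Sums through Quantum Counting

The first lemma combines two known devices: dyadic slicing in quantum mean estimation [10], and multilevel debiasing [11].

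**Lemma 1.** *Given query access to $f\in\mathbb R^n$ and $0<\eta\le1$, an unbiased estimate of $\sum_lf_l$ with variance at most $\eta^2\|f\|^2$ can be computed in expected time $\tilde O(\sqrt n/\eta)$.*

*Proof.* Scale $f$ so that its entries are $b$-bit integers. For a sign and a bit position $j$, let $t$ count the entries of that sign whose absolute value has bit $j$ set. Then $4^jt\le\|f\|^2$, and $\sum_lf_l$ is a sum of $2b$ terms $\pm2^jt$.

With $M$ queries, quantum counting [12] returns $t'\in[0,n]$ such that

$$|t'-t|\le2\pi\sqrt{tn}/M+\pi^2n/M^2$$

with probability at least $8/\pi^2$. It always returns $0$ if $t=0$. For $\zeta\le1$ and $M=\lceil10\sqrt n/\zeta\rceil$, the displayed error is at most $\zeta\sqrt t$. The median of $O(\log(n/\zeta))$ runs fails with probability at most $\zeta^2/n^2$, so its mean square error is at most $2\zeta^2t$. By Minkowski's inequality, the resulting estimate of $\sum_l f_l$ has root mean square error at most $3b\zeta\|f\|$.

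Let $j_*=\lceil\log_2n\rceil$. For $j<j_*$, let $E_j$ be such an estimate with error $2^{-j}\eta\|f\|/9$. Let $E_{j_*}$ be the exact sum. Draw independent bits $\chi_j$ with $\Pr[\chi_j=1]=2^{-j}$, and output

$$E_0+\sum_{j=1}^{j_*}\chi_j2^j(E_j-E_{j-1}),$$

computing only the estimates that are needed. The expectation telescopes to the exact sum. The root mean square error is at most $(1+3\sum_{j\ge1}2^{-j/2})\eta\|f\|/9\le\eta\|f\|$. Level $j$ is run with probability $2^{-j}$ and costs $\tilde O(2^j\sqrt n/\eta)$. ∎

If $f\ge0$, then $\|f\|\le\sum_lf_l$. Chebyshev's inequality and medians therefore give relative error $\eta$ with high probability at the same cost.

### B. Sampling the Columns

We next reduce the number of columns by length-squared sampling [13].

**Lemma 2.** *In expected time $\tilde O(\sqrt{sNL}+s\sqrt N/(\gamma\delta))$, we obtain entry access to $B\in\mathbb R^{N\times s}$ such that $A=BB^T$ satisfies $\|4A-H\|\le\delta\gamma$ with probability at least $0.95$. Here $s=\min\{L,\Theta(\rho\gamma^{-2}\delta^{-2}\log N)\}$.*

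*Proof.* If $s=L$, take $B=X/2$. Otherwise put $\tau=\delta\gamma/5$ and $W=\operatorname{tr}H$.

Hamoudi's algorithm [14] draws $s$ independent samples in proportion to $n\ge s$ nonnegative weights, using $\tilde O(\sqrt{sn})$ expected queries. It stores the $s$ largest weights. If these and their prefix sums are kept in QRAM, its time obeys the same bound. Apply it to the weights $X_{il}^2$ and keep the column indices. Each column $x$ is then drawn with probability $\|x\|^2/W$.

The random matrix $R=Wxx^T/\|x\|^2$ satisfies $\mathbb ER=H$, $\|R\|\le\rho$ and $\|\mathbb ER^2\|=W\|H\|\le\rho$. By the matrix Bernstein inequality [15, Cor. 6.2.1], the sample mean $H'$ satisfies $\|H'-H\|\le\tau$, except with probability $2Ne^{-s\tau^2/(4\rho)}$.

Use Lemma 1 to estimate $W$ and the $s$ squared column norms to relative error $\tau$. This costs $\tilde O((\sqrt{NL}+s\sqrt N)/\tau)$, which is within the stated time. Let $B$ consist of the sampled columns, each multiplied by the estimated value of $\frac12\sqrt{W/(s\|x\|^2)}$. Then $(1-3\tau)H'\preceq4A\preceq(1+3\tau)H'$, so $\|4A-H\|\le5\tau$. ∎

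From now on, condition on the success of Lemma 2. The spectrum of $A$ lies in $[0,1/2]$. Put $h=\gamma/32$ and $x_*=(\theta+\gamma/2)/4$. Weyl's inequality gives

$$\lambda_{k+1}(A)\le x_*-2h,\qquad\lambda_k(A)\ge x_*+2h. \tag{5}$$

Let $P_A$ project onto the $k$ leading eigenvectors of $A$. The Davis–Kahan theorem [16] gives $\|(I-P_A)P\|\le\delta/(1-\delta)$. Hence

$$\|P_A-P\|_F=\sqrt2\,\|(I-P_A)P\|_F\le2\delta\sqrt k. \tag{6}$$

### C. A Chebyshev Filter with Noisy Products

For a random vector $w$, let $\mu(w)$ denote either the operator norm or the trace of $\mathbb E[ww^T]$. **Every inequality involving $\mu$ holds for both choices.** The norm will protect the leading eigenspace, and the trace will control everything else. Both choices satisfy $\mu(Mw)\le\|M\|^2\mu(w)$. Both also satisfy $\mu(w+e)\le\mu(w)+\mu(e)$ whenever $\mathbb E[e\mid w]=0$.

**Lemma 3.** *Given $w$ and $0<\eta\le1$, we can compute $Aw+e$ in expected time $\tilde O((N\sqrt s+s\sqrt N)/\eta)$. The error $e$ has mean zero given the past, and $\mu(e)\le3\eta^2\mu(w)$.*

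*Proof.* Let $\|M\|\le1$, and estimate each coordinate of $Mw$ independently by Lemma 1. The error $e'$ has conditional mean zero. The matrix $\mathbb E[e'e'^T]$ is diagonal, and its $i$th entry is at most

$$\eta^2\sum_lM_{il}^2\,\mathbb Ew_l^2.$$

The rows of $M$ have norm at most one, so $\mu(e')\le\eta^2\mu(w)$ for the operator norm. The columns have norm at most one, so the same holds for the trace.

Apply this first with $M=B^T$, obtaining a vector $v$ with $\mu(v)\le2\mu(w)$. Then apply it to $v$ with $M=B$. The two errors contribute at most $\eta^2\mu(w)$ and $2\eta^2\mu(w)$. ∎

We now construct the filter. Fix a cutoff $x_0=\cos\varphi_0\in(0,1/2)$ and a tolerance $\xi\le1/4$. Convolve the $2\pi$-periodic indicator of $[-\varphi_0,\varphi_0]$ with a Gaussian of standard deviation $\sigma=h/\sqrt{2\ln(2/\xi)}$. As a function of $x=\cos\varphi$, the result is

$$\frac{\varphi_0}{\pi}+\sum_{j\ge1}\frac{2\sin(j\varphi_0)}{\pi j}\,e^{-j^2\sigma^2/2}\,T_j(x),$$

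where $T_j$ is the Chebyshev polynomial of the first kind.

This function takes values in $[0,1]$. Since $|\varphi-\varphi_0|\ge|x-x_0|$, it is within $\xi$ of the step function at each $x\in[0,1/2]$ with $|x-x_0|\ge h$. The terms beyond degree $D=\lceil\sigma^{-1}\sqrt{2\ln(1/\xi)}\rceil$ sum to at most $e^{-\sigma^2D^2/2}/(\sigma D)^2\le\xi$ in absolute value.

Truncating at degree $D$ and dividing by $1+\xi$ gives a polynomial $p=\sum_{j\le D}c_jT_j$. On $[0,1/2]$ it satisfies

$$|p|\le1,\qquad p(x)\ge1-3\xi\ \text{ for }x\ge x_0+h,\qquad |p(x)|\le2\xi\ \text{ for }x\le x_0-h. \tag{7}$$

Moreover, $D=O(\gamma^{-1}\log(1/\xi))$ and $S:=\max(1,\sum_j|c_j|)=O(\log D)$.

**Lemma 4.** *Let $0<\nu\le1$. Using $D$ products of Lemma 3 with $\eta=\nu/(S\sqrt{32D})$, we can map $w_0$ to $p(A)w_0+n$. The noise $n$ has mean zero given the past, and $\mu(n)\le\nu^2\mu(w_0)$.*

*Proof.* Run the Chebyshev recurrence with noisy products,

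$$w_1=Aw_0+e_0,\qquad w_{j+1}=2(Aw_j+e_j)-w_{j-1},$$

and output $\sum_jc_jw_j$. By induction,

$$w_j=T_j(A)w_0+\sum_{i<j}a_iU_{j-1-i}(A)e_i.$$

Here $a_0=1$, $a_i=2$ for $i\ge1$, and $U_j$ is the Chebyshev polynomial of the second kind. On $[0,1/2]$ we have $|U_j(x)|\le(1-x^2)^{-1/2}\le2/\sqrt3$. Each matrix multiplying an $e_i$ thus has squared norm at most $16/3$.

The $e_i$ are martingale differences. If $\mu(w_i)\le2\mu(w_0)$ for all $i<j$, then

$$\mu(w_j)\le\mu(w_0)+D\cdot\tfrac{16}3\cdot3\eta^2\cdot2\mu(w_0)=(1+32D\eta^2)\mu(w_0)\le2\mu(w_0).$$

So this bound holds for all $j\le D$. The output noise is $n=\sum_{i<D}Q_ie_i$ for fixed matrices with $\|Q_i\|^2\le\frac{16}3S^2$. Therefore $\mu(n)\le32DS^2\eta^2\mu(w_0)=\nu^2\mu(w_0)$. ∎

### D. Repeating the Filter

One pass on a random sign vector leaves noise of squared norm up to $\nu^2N$, whereas the signal has squared norm about $k$. The next lemma shows that logarithmically many passes replace $N$ by $k$, without raising the precision of the products.

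Let $J$ be the least even integer with $J\ge\log_2(N/\delta^2)$. Set $\xi=\delta/(3J)$ and $\nu^2=\delta^2/(2J+4)$. Start from a uniformly random $u_0=g\in\{\pm1\}^N$. Apply Lemma 4 to obtain $u_{t+1}=p(A)u_t+n_t$ for $t=0,\dots,J-1$.

**Lemma 5.** *Suppose $\lambda_{k+1}(A)\le x_0-h$, and put $F=P_A\,p(A)^J$. Then $\mathbb E\|u_J-Fg\|^2\le2\delta^2k$.*

*Proof.* First use the operator-norm version of Lemma 4. Since $\mathbb E[gg^T]=I$ and $\nu^2J\le1/2$,

$$\mathbb E[u_tu_t^T]\preceq(1+\nu^2)^tI\preceq2I,\qquad\mathbb E[n_tn_t^T]\preceq2\nu^2I.$$

The projector $P_A$ has rank $k$, so $\mathbb E\|P_Au_t\|^2\le2k$ and $\mathbb E\|P_An_t\|^2\le2\nu^2k$. The $n_t$ are martingale differences, and $p(A)$ is a contraction that commutes with $P_A$. Thus

$$\mathbb E\|P_Au_J-Fg\|^2=\sum_{t<J}\mathbb E\|p(A)^{J-1-t}P_An_t\|^2\le2J\nu^2k.$$

Now use the trace version. Put $z_t=\mathbb E\|(I-P_A)u_t\|^2$, so that $\mathbb E\|u_t\|^2\le2k+z_t$. By (7), $\|p(A)(I-P_A)\|\le1/2$. Since $\nu^2\le1/4$,

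$$z_{t+1}\le\tfrac14z_t+\nu^2(2k+z_t)\le\tfrac12z_t+2\nu^2k.$$

Hence $z_J\le2^{-J}N+4\nu^2k$. Adding the two orthogonal components gives at most $(2J+4)\nu^2k+\delta^2\le2\delta^2k$. ∎

The whole procedure is summarized below.

> **The steps of the algorithm**
> 1. Sample and rescale $s$ columns of $X$ to define $A$ (Lemma 2).
> 2. Construct the polynomial $p$ with cutoff $x_0=x_*$.
> 3. Draw independent sign vectors $g_1,\dots,g_d$.
> 4. Pass each vector through the noisy filter $J$ times (Lemma 4).
> 5. Divide the $d$ results by $\sqrt d$ and use them as the columns of $Z$.
> 6. Run $k$-means on the rows of $Z$ (Section III-B).

## III. Computational Complexity

### A. Complexity Analysis

*Proof of Theorem 1.* Put $\delta=\varepsilon/30$ and $G=[g_1,\dots,g_d]/\sqrt d$. Lemma 5 gives $\mathbb E\|Z-FG\|_F^2\le2\delta^2k$.

By (5) and (7), the eigenvalues of $F$ on the range of $P_A$ lie in $[1-\delta,1]$. Together with (6), this gives $\|F-P\|_F\le3\delta\sqrt k$. The matrix $G$ is independent of $A$ and satisfies $\mathbb E[GG^T]=I$. Hence $\mathbb E\|(F-P)G\|_F^2\le9\delta^2k$, and

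$$\mathbb E\|Z-PG\|_F^2\le(\sqrt2+3)^2\delta^2k\le20\delta^2k.$$

By Markov's inequality, $\|Z-PG\|_F\le15\delta\sqrt k=\varepsilon\sqrt k/2$ with probability at least $0.9$.

The rows of $P$ have the same pairwise distances as the rows of $V$. By the Johnson–Lindenstrauss lemma for sign matrices [17], multiplication by $G$ preserves all these distances within a factor $1\pm\varepsilon/2$ with probability at least $0.95$. By (1), $\sqrt{\mathrm{cost}_{PG}(Y)}$ is then within that factor of $\sqrt{\mathrm{cost}_V(Y)}\le\sqrt k$, for every $Y$. The Lipschitz property of (1) now gives (3).

The algorithm performs $dJD=\tilde O(\varepsilon^{-2}\gamma^{-1})$ products, each with $1/\eta=\tilde O(\gamma^{-1/2}\varepsilon^{-1})$. Lemmas 2 and 3 give (4) as the expected time. Stopping at ten times this bound makes the total failure probability at most $0.05+0.1+0.05+0.1=0.3$. The last assertion of the theorem follows from $\rho\le\min(N,L)$. ∎

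**An unknown threshold.** If only $k$ and $\gamma$ are known in place of $\theta$ and $\gamma$, the theorem holds with an extra factor $\mathrm{poly}(1/\gamma,1/\varepsilon)$. Take $\delta=c\varepsilon^2\sqrt\gamma$ for a small constant $c$, and take $d=\Theta(\delta^{-2}\log(N/\gamma))$. Try the cutoffs $x_0=\frac12-h,\ \frac12-2h,\dots$ in turn.

By (5), some cutoff lies in $[\lambda_{k+1}(A)+h,\lambda_k(A)-h]$, and Lemma 5 applies to it and to all earlier cutoffs. With probability at least $0.9$, Markov's inequality and [17] give the following for all these $O(1/\gamma)$ cutoffs:

- $\|Z-FG\|_F=O(c\varepsilon^2\sqrt k)$;
- $G$ preserves the Frobenius norms of $F$ and $F-P$ within a factor $1\pm\delta$.

Stop as soon as $\|Z\|_F\ge(1-c'\varepsilon^2)\sqrt k$, where $c'$ is a sufficiently large constant multiple of $c$. This happens no later than the cutoff inside the gap, where $\|F\|_F\ge(1-\delta)\sqrt k$. Since $J$ is even, $0\preceq F\preceq P_A$. At the stopping point we therefore have

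$$\|F-P_A\|_F^2\le k-\|F\|_F^2=O(c\varepsilon^2k).$$

For small $c$, this and (6) give $\|Z-PG\|_F\le\varepsilon\sqrt k/2$, and (3) follows as before.

**A matrix given directly.** Suppose we can query a real symmetric $N\times N$ matrix $K$ with $\|K\|\le1$ and gap $\gamma$ after its $k$ largest eigenvalues. A weighted kernel matrix is one example. Skip the sampling and take $A=(I+K)/4$. Lemma 3 holds with a single product by $K$, and the same proof gives time $\tilde O(N^{3/2}\gamma^{-3/2}\varepsilon^{-3})$.

### B. Reading the Clusters from the Output

The sketch $Z$ is classical, so no further queries are needed. By (3), the quantity $k-\mathrm{cost}_Z(Y)$ estimates $\operatorname{tr}(Y^TVV^TY)$ within $3\varepsilon k$ for every $Y$. This replaces the separate quantum trials of [1].

Let $\hat Y$ be an $\alpha$-approximate $k$-means solution for $Z$, and let $Y^*$ minimize $\mathrm{cost}_V$. Applying (3) twice gives

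$$\sqrt{\mathrm{cost}_V(\hat Y)}\le\sqrt{\alpha\,\mathrm{cost}_V(Y^*)}+(1+\sqrt\alpha)\,\varepsilon\sqrt k. \tag{8}$$

If only queries are counted, we may take $\alpha=1$.

A constant $\alpha$ is attainable within the time (4). The classical algorithm of Jiang et al. [18], applied to a coreset, finds $O(1)$-approximate centers in time $\tilde O(Nd+k^{3/2})$. Quantum minimum finding [19] then assigns every row to its nearest center in time $\tilde O(Nd\sqrt k)$. Since $k\le\min(N,L,\rho/\gamma)$, both terms are dominated by (4).

### C. Lower Bounds and Comparison to Classical Computers

**Theorem 2.** *Let $2\le k\le\rho\le\min(N,L)/16$. Consider matrices with at most $N$ rows and $L$ columns such that $\|X\|\le1$, $\operatorname{tr}H\le\rho$, $\gamma\ge3/32$, and some partition into $k$ parts has $\mathrm{cost}_V=0$. Suppose an algorithm returns, with probability at least $2/3$, a partition with at most $k$ parts and $\mathrm{cost}_V\le k/400$. If it is quantum, it makes*

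$$\Omega\big(N\sqrt\rho+\rho\sqrt L+\sqrt{kNL}\big)$$

*queries. If it is classical, it makes $\Omega(NL)$ queries.*

We use a distributional form of Ambainis's adversary method [20]. A related form appears in [4]. Write $P_X$ for the projector belonging to the input $X$.

**Lemma 6.** *Let $X,X'$ be random admissible inputs and $i$ a random row, with the following properties.*

- *(a) The pair $(X,X')$ is exchangeable. Wherever the two matrices differ, one of the two entries is zero.*
- *(b) Given $X$, each zero entry changes with probability at most $a_0$, and each nonzero entry changes with probability at most $a_1$.*
- *(c) Given either matrix, $i$ is uniform on a set of at least $R$ rows. Row $i$ of $P_X-P_{X'}$ has squared norm at least $\beta$, where $\beta R\ge k/4$.*

*Then the task requires $\Omega(1/\sqrt{a_0a_1})$ quantum queries and $\Omega(1/a_0)$ classical queries.*

*Proof.* By (2), a correct output on $X$ satisfies $\|YY^T-P_X\|_F^2\le k/200$. So at most $k/(50\beta)\le0.08R$ rows of $YY^T-P_X$ have norm at least $\sqrt\beta/2$.

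It follows that, on input $X$, row $i$ of $YY^T$ is at distance less than $\sqrt\beta/2$ from row $i$ of $P_X$ with probability at least $2/3-0.08$. The same holds for $X'$. By (c), no output meets both conditions. The two output distributions therefore have expected total variation distance at least $1/6$.

Consider a quantum algorithm with $T$ queries, and let $\psi_X$ be its state on input $X$. Let $\alpha_{X,e}$ be the norm of the component that queries entry $e$. One query changes $\langle\psi_X|\psi_{X'}\rangle$ by at most $2\sum_{e:X_e\ne X'_e}\alpha_{X,e}\alpha_{X',e}$. By (a), Cauchy–Schwarz and (b), the expectation of this bound is

$$4\,\mathbb E\sum_{e:\,X_e=0\ne X'_e}\alpha_{X,e}\alpha_{X',e}\le4\sqrt{a_0a_1}.$$

Thus the final states satisfy $1/36\le\mathbb E\|\psi_X-\psi_{X'}\|^2\le8T\sqrt{a_0a_1}$.

For a classical algorithm, fix the random coins. The two runs agree until they query an entry on which the inputs differ. That entry is zero in one of the inputs. By (a) and (b), this happens with probability at most $2Ta_0$, which must be at least $1/6$. ∎

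*Proof of Theorem 2.* We give three families. In each, $X$ is uniform in the family and $X'$ is obtained by a uniformly random move. Every move is reversible and every input has the same number of moves, so the pair is exchangeable.

*The term $N\sqrt\rho$.* Let $r$ be the largest power of 2 with $q=kr\le\rho$. Let $t$ be the largest power of 4 with $2tq\le N$. Divide $q$ columns into $k$ groups of size $r$. Stack $t$ permutation matrices of order $q$. For each group, add $tr$ *anchor* rows equal to $1/r$ on that group and zero elsewhere. Multiply the whole matrix by $1/(2\sqrt t)$.

If $\Pi$ projects onto the group indicators, then $X^TX=(I+\Pi)/4$. The gap is at least $1/4$ and the trace is at most $\rho$. Assign each row to the class of the group that supports it. The matrix $X$ sends each group indicator to a multiple of the corresponding class indicator. Hence $P_X$ projects onto the $k$ class indicators.

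A move swaps two rows of different classes in one permutation block, and $i$ is a random one of these two rows. There are at least $tq^2/4$ moves, and at most one of them changes a given zero entry. So we may take $a_0=4/(tq^2)$ and $a_1=2/(tq)$.

Each class has $n=2tr$ rows, and half of them are anchors, whose class never changes. Looking only at the anchor coordinates gives $\beta=1/n$, with $R=kn/2$. Lemma 6 yields $\Omega(tq^{3/2})=\Omega(N\sqrt\rho)$.

*The term $\rho\sqrt L$.* Let $r$ be the largest power of 4 with $q=kr\le\rho$. Take $q$ anchors, divided into $k$ classes of size $r$, and $q$ further rows. Each of the first $k$ columns equals $4/\sqrt r$ on the anchors of one class and zero elsewhere.

Match the further rows bijectively to the anchors, and give each the class of its partner. Each pair receives its own column among the other $L-k$, with entry 5 in the further row and entry 3 in the anchor. All other entries are zero. Divide the matrix by 8.

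Order the rows according to the matching, and let $\Pi$ project onto the anchor class indicators. Then

$$64H=\begin{pmatrix}25&15\\15&9\end{pmatrix}\otimes I_q+\begin{pmatrix}0&0\\0&16\end{pmatrix}\otimes\Pi.$$

On the range of $\Pi$, the eigenvalues are 40, with eigenvector $(1,1)$, and 10. On its kernel they are 34 and 0. So the gap is at least $3/32$, the trace is at most $\rho$, and $P_X$ projects onto the class indicators.

A move takes two non-anchor rows of different classes, exchanges their partners, and gives the new pairs two distinct unused columns. Let $i$ be a random one of the two rows. We may take $a_0=2/(q(L-k-q))$ and $a_1=2/q$. Condition (c) holds as before, with $n=2r$. Lemma 6 yields $\Omega(q\sqrt L)=\Omega(\rho\sqrt L)$.

*The term $\sqrt{kNL}$.* Let $N'$ be the largest power of 4 not exceeding $N$, so that $k\le N'/4$. Use $N'$ rows, and make the last column constant with value $1/\sqrt{N'}$. In the other columns, place $k-1$ ones in distinct rows and distinct columns. Divide the matrix by 2.

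The rank is $k$. The nonzero eigenvalues of $H$ lie between $\frac14(1-\sqrt{(k-1)/N'})\ge\frac18$ and $\frac38$, and their sum is $k/4$. The projector $P_X$ corresponds to the partition into the $k-1$ marked singletons and the remaining rows.

A move transfers one mark to an unmarked row and an unused column, and $i$ is the vacated row. We may take

$$a_0=\frac1{(N'-k+1)(L-k)},\qquad a_1=\frac1{k-1},\qquad \beta=\frac12,\qquad R=k-1.$$

Lemma 6 yields $\Omega(\sqrt{kNL})$ quantum queries and $\Omega(NL)$ classical queries. ∎

By (8), our algorithm solves the task of Theorem 2 with a constant $\varepsilon$. For constant gap and accuracy, we can therefore conclude the following.

- For every $2\le k\le\min(N,L)/16$, the quantum complexity of spectral clustering is $\tilde\Theta(N\sqrt L)$. For the lower bound, take $\rho=\lfloor\min(N,L)/16\rfloor$.
- The finer bound $\tilde\Theta(\sqrt{\rho NL}+N\sqrt\rho)$ is tight whenever $L=O(N)$, or $\rho=O(k)$, or $\rho=\Omega(N)$.
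- In the setting of [1], where $k=\operatorname{rank}X$, the complexity is $\tilde\Theta(\sqrt{kNL}+N\sqrt k)$. Indeed, the first and third families have rank $k$ when $\rho=k$.

### D. Comparison to Earlier Quantum Algorithms

The circuit of [1] is built from all $LN$ entries. Our improvement over it relies on query access and QRAM, which are also the assumptions of [3]–[5]. In that model, an $N\times N$ matrix of constant rank and gap is clustered in time $\tilde O(N)$. Both [1] and every classical algorithm need $\Omega(N^2)$.

For a general symmetric matrix, the bound of [4] is $kN^{3/2+o(1)}/(\gamma\varepsilon)$, and ours is $\tilde O(N^{3/2}\gamma^{-3/2}\varepsilon^{-3})$. Ours is smaller once $k\gg\gamma^{-1/2}\varepsilon^{-2}$. Their output, the eigenspace itself, is stronger than clustering requires.

The guarantee of [5] needs no gap, but at constant accuracy it does not determine $P$ when the remaining eigenvalues carry most of the trace. We claim no improvement for graph Laplacians with nonnegative weights, where the sparsifier of [3] can be combined with the method of [8].

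## IV. Conclusion

With a constant eigengap and accuracy, the spectral clusters of an $N\times L$ matrix can be found in quantum time $\tilde O(N\sqrt L)$. This is optimal up to logarithmic factors and does not grow with the number of clusters. A small stable rank lowers the time further. The main tool is a repeated filter whose noise is bounded in both operator norm and trace.

Two questions remain open. We have not shown that the powers of $\gamma$ and $\varepsilon$ in (4) are optimal. Our stable-rank bounds also do not match when $k\ll\rho\ll N\ll L$.
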